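# Global Madelung transformations for relativistic wave equations: the exceptional role of quaternionic field spaces

Claude

*Autonomous unpublished manuscript*

The generalized Madelung transformation turns a Klein-Gordon field with values in an associative algebra into a solution of a real first-order system, but it breaks down at nodes, where the field is not invertible. We determine all algebras for which nodes can be avoided. The wave functions that come from global smooth solutions of the real system on Minkowski space are dense among all waves of finite energy if and only if the algebra, modulo its radical, is a product of quaternionic matrix algebras. For these algebras, density holds in the Sobolev norm of order $s$ exactly when $s\le 1$. The consequences for the Klein-Gordon, relativistic Pauli, bi-Dirac, and Dirac equations are then worked out.

## 1 Introduction

Madelung [**1**] obtained a fluid from the Schrödinger equation by writing the wave function in polar form, and Takabayasi [**2**] did the same for the Klein-Gordon equation. Polar coordinates fail at the zeros of the wave function. To recover wave mechanics in their presence, one supplements the fluid equations with a quantization condition on the circulation. This is the basis of Wallstrom's objection [**3**] to the hydrodynamical picture; see [**4**] for a survey.

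Delphenich [**5**] extended the transformation to field spaces that carry an associative algebra, notably $\mathbb C$, the quaternions $\mathbb H$, and the complex quaternions $\mathbb H^{\mathbb C}$. He expressed the resulting real equations through the structure constants. Those equations apply only away from nodes, and we shall see that they need a commutator term when the algebra is not commutative. Non-Abelian Madelung fluids had been derived in the non-relativistic setting by Love and Boghosian [**6**] and by Bistrovic et al. [**7**].

Later work has mostly either assumed that there are no nodes or admitted them as singularities of the fluid. Khesin, Misiołek, and Modin [**8**] described the geometry of the transformation for wave functions without zeros. Khesin and Modin [**9**] recently included non-critical zeros and identified the quantization condition with the image of a momentum map. At finite energy, Antonelli and Marcati [**10**] constructed weak fluid solutions from wave functions, and Bianchini [**11**] characterized the fluid states that come from wave functions by quantization along almost every loop.

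Here we ask whether the smooth flows that never develop a node already determine the whole wave theory by completion. The answer depends on the field space. It is negative for $\mathbb C$ and $\mathbb H^{\mathbb C}$, and positive for $\mathbb H$ and $\mathbb H\oplus\mathbb H$. More generally, the solutions that avoid an algebraic subset of the field space throughout spacetime are dense in energy if and only if that subset has codimension at least four.

General position, which Tausk and Tumulka [**12**] applied to solutions of the Dirac equation, settles only codimension five or more, and no algebra falls in that range. A generic quaternionic node is an isolated event of degree $\pm1$, which no uniformly small perturbation can destroy. We push such events to spatial infinity with exact solutions of arbitrarily small energy. Moving point singularities along thin tubes is a familiar device for Sobolev maps [**13**]. The difficulty here is that every correction must solve the wave equation, and therefore radiates. The negative results use an estimate of Cho, Ham, and Lee [**14**].

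Section 2 computes the codimension of the singular elements of an algebra. Section 3 gives the exact real equations and states the theorems, which are proved in section 4. Section 5 treats the physical examples. The waves used as corrections are constructed in the Appendix.

## 2 Associative algebras and their singular elements

Let $\mathfrak A\neq0$ be a finite-dimensional real associative algebra with unity, and let $\Sigma(\mathfrak A)$ be its set of non-invertible elements. This is a real algebraic set, defined by the vanishing of the determinant of left multiplication. By the theorems of Wedderburn and Frobenius,

$$\mathfrak A/\operatorname{rad}\mathfrak A\cong\prod_i M(n_i;\mathbb D_i),\qquad \mathbb D_i\in\{\mathbb R,\mathbb C,\mathbb H\}.\tag{2.1}$$

Since the radical is nilpotent, an element is invertible exactly when its image in every factor is invertible.

A matrix of rank $n-j$ in $M(n;\mathbb D)$ has an invertible block of size $n-j$. Nearby matrices have the same rank exactly when the $j\times j$ Schur complement of that block vanishes. These matrices therefore form a submanifold of real codimension $j^2\dim\mathbb D$. Linear surjections preserve codimension under inverse images, so

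$$\operatorname{codim}\Sigma(\mathfrak A)=\min_i\dim_{\mathbb R}\mathbb D_i\in\{1,2,4\}.\tag{2.2}$$

The cases of interest are the following:

| Field space | Algebra | Invertible elements | Codimension |
|---|---|---|---|
| $\mathbb C$ | $\mathbb C$ | $\mathbb R^+\times S^1$ | 2 |
| $\mathbb C^2$ | $\mathbb H$ | $\mathbb R^+\times S^3$ | 4 |
| $\mathbb C^4$ | $\mathbb H^{\mathbb C}\cong M(2;\mathbb C)$ | $GL(2;\mathbb C)$ | 2 |
| $\mathbb C^4$ | $\mathbb H\oplus\mathbb H$ | $(\mathbb R^+\times S^3)^2$ | 4 |

In particular, the complex spherical coordinates of [**5**] omit the entire cone $\det\psi=0$ from $\mathbb C^4$, and not only the origin.

## 3 Wave equations

### 3.1 Spaces of solutions

Spacetime is $\mathbb R^4$, with coordinates $(t,x,y,z)=(t,\mathbf x)$ and metric $g=\operatorname{diag}(1,-1,-1,-1)$. Fix $m>0$ and a finite-dimensional real Euclidean space $V$. We consider $V$-valued solutions of

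$$\Box\psi+m^2\psi=0.\tag{3.1}$$

With $\Lambda=(m^2-\Delta)^{1/2}$, let $E^s=E^s(V)$ be the Hilbert space of solutions for which

$$\|\psi\|_s^2=\|\Lambda^s\psi(t)\|_{L^2}^2+\|\Lambda^{s-1}\partial_t\psi(t)\|_{L^2}^2\tag{3.2}$$

is finite. This norm is independent of $t$ and invariant under translations and spatial rotations. The energy space is $E^1$. The solutions with Schwartz Cauchy data form a subspace $\mathcal S$ that is dense in every $E^s$.

Given a closed set $\Sigma\subset V$, a *node* of $\psi$ is an event $P$ with $\psi(P)\in\Sigma$. We call $\psi$ *nodeless* if it is smooth and has no node anywhere in $\mathbb R^4$. When $V=\mathfrak A$, we take $\Sigma=\Sigma(\mathfrak A)$.

### 3.2 The exact real form

For a smooth function $\psi$ with invertible values in $\mathfrak A$, put $k=d\psi\,\psi^{-1}$. Then

$$\partial_\mu\partial_\nu\psi=(\partial_\mu k_\nu+k_\nu k_\mu)\psi.$$

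The antisymmetric part of this identity gives $dk=k\wedge k$. Its trace shows that (3.1) is equivalent to $g^{\mu\nu}(\partial_\mu k_\nu+k_\mu k_\nu)=-m^2$. In a basis with $e_0=1$ and $e_ae_b=a^c_{ab}e_c$, the real equations are therefore

$$dk^c=a^c_{ab}\,k^a\wedge k^b,\qquad \operatorname{div}k^c=-m^2\delta^c_0-a^c_{ab}\,g(k^a,k^b).\tag{3.3}$$

Conversely, let $k$ be a smooth solution of (3.3) on $\mathbb R^4$. The first equation is the Frobenius condition for the linear system $d\psi=k\psi$, which thus has a global solution with $\psi(0)=1$. Along each ray, left multiplication by $\psi$ is a fundamental matrix of a linear differential equation, so $\psi$ is invertible. Any other solution $\psi'$ satisfies $d(\psi^{-1}\psi')=0$.

Hence, *global smooth solutions of (3.3) correspond bijectively to nodeless solutions of (3.1), modulo right multiplication by invertible constants.* This is the classical Maurer-Cartan argument.

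The corresponding system in [**5**, eq. (3.19)] has $dk^c=0$. It comes from differentiating $\exp\phi$ as though $\phi$ commuted with $d\phi$. To see that the difference matters, take $\phi=\alpha t\,\mathbf i+\beta x\,\mathbf j$ with $\alpha^2-\beta^2=m^2$ and $\beta\ne0$. Then $k=d\phi$ solves the system of [**5**]. However, $\operatorname{Re}e^\phi=\cos\sqrt{\alpha^2t^2+\beta^2x^2}$, and Taylor expansion gives

$$(\Box+m^2)\operatorname{Re}e^\phi=\tfrac13\alpha^2\beta^2(t^2-x^2)+O(t^4+x^4)\not\equiv0.$$

### 3.3 How many waves the real form describes

**Theorem 1.** *Let $\Sigma$ be a non-empty proper real algebraic subset of $V$, of codimension $\kappa$.*

*(a) If $\kappa\ge5$, the nodeless elements of $E^s$ are dense for every $s$.*

*(b) If $\kappa=4$, they are dense if and only if $s\le1$.*

*(c) If $\kappa\le3$, they are not dense when $s>\max(\kappa,2)/4$. Moreover, some elements of $E^1$ are not weak limits of any sequence of nodeless elements of $E^1$.*

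Combining this with (2.2) and section 3.2 gives the classification of algebras.

**Theorem 2.** *The finite-energy wave functions that arise from global smooth solutions of (3.3) are dense in $E^1(\mathfrak A)$ if and only if every $\mathbb D_i$ in (2.1) is $\mathbb H$. For such algebras, the corresponding statement in $E^s$ holds exactly when $s\le1$. For all other algebras it fails for every $s>1/2$.*

## 4 Removal and persistence of nodes

Let $\Sigma_0$ be the set of points near which $\Sigma$ is a submanifold of codimension $\kappa$. It is non-empty, and $\Sigma\setminus\Sigma_0$ lies in finitely many submanifolds of larger codimension [**16**, Chs. 2, 3]. A node $P$ is *transverse* if $\psi(P)\in\Sigma_0$ and $\psi$ is transverse to $\Sigma_0$ at $P$.

When $\kappa=4$, the inverse function theorem shows that transverse nodes are isolated and *stable*. That is, on any sufficiently small closed ball about such a node, every map sufficiently $C^1$-close to $\psi$ has exactly one node, which is transverse and interior to the ball.

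A *double cone* is a set $\{|t|+|\mathbf x|\le R\}$.

### 4.1 General position

**Lemma 3.** *Let $\kappa\ge4$, let $\psi\in\mathcal S$, and let $K$ be a double cone. There is a real scalar solution $\varphi$ with Schwartz data such that, for almost every $v\in V$, the nodes of $\psi+\varphi v$ in $K$ are finite in number, transverse, and interior to $K$. If $\kappa\ge5$, there are none.*

*Proof.* The function $e^{mx}$ solves (3.1). Cutting off its Cauchy data outside a large ball gives a solution $\varphi$ that is positive near $K$, by finite propagation speed. The map $(P,v)\mapsto\psi(P)+\varphi(P)v$ is then a submersion in $v$ alone.

Apply the parametric transversality theorem on a neighborhood of $K$, and on each of the finitely many manifolds that make up $\partial K$. For almost every $v$, counting dimensions leaves only transverse interior nodes, and none if $\kappa\ge5$. They form a compact discrete set. ∎

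### 4.2 Removing one node

**Proposition 4.** *Let $\kappa=4$, let $K$ be a double cone, and let $K'$ be a smaller double cone or the empty set. Suppose that $\psi\in\mathcal S$ has no node in $K'$ and has $n\ge1$ nodes in $K$, all transverse and interior. For every $j\geq1$ and $\varepsilon>0$ there is $w\in\mathcal S$ with*

$$\|w\|_1+\|w\|_{C^j(K')}<\varepsilon$$

*such that $\psi+w$ has no node in $K'$ and has $n-1$ nodes in $K$, all transverse and interior.*

*Proof.* Choose a node $(t_0,\mathbf x_0)$. If $K'$ has radius $R'$, then $|t_0-\mathbf n\cdot\mathbf x_0|>R'$ for a non-empty open set of unit vectors $\mathbf n$. For these, the null hyperplane

$$t-\mathbf n\cdot\mathbf x=t_0-\mathbf n\cdot\mathbf x_0$$

misses $K'$. Each of the other nodes lies on it for at most a circle of vectors $\mathbf n$. We can therefore choose a null hyperplane through our node that misses both $K'$ and the other nodes.

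After a translation and a rotation, the node is the origin and the hyperplane is $\Pi=\{t=x\}$. Write $P=(X,z)$ with $X=(t,x,y)$. The axis $\ell=\{X=0\}$ lies in $\Pi$. It meets the convex set $K$ in an interval that has $0$ in its interior; let $L>0$ be the upper endpoint.

Choose small disjoint closed balls about the other nodes, contained in the interior of $K$ and disjoint from $\Pi\cup K'$. Let $Y$ be the union of these balls and $K'$, and let $K^*$ be $K$ with the interiors of the balls removed.

Every correction below can be made arbitrarily small in $E^1$ and in $C^j(Y)$. By stability, $K'$ then stays free of nodes and each ball keeps one transverse interior node. It therefore suffices to follow the nodes in $K^*$. Call $\psi$ *admissible* if the origin is its only node in $K^*$ and is transverse. After each correction we again denote the solution by $\psi$. The waves $w_\lambda[a]$ and their profiles $W$ are defined in the Appendix.

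*Step 1: straightening the image of the axis near the node.* Put $q=\psi(0)$ and $e=\partial_z\psi(0)\ne0$. Take $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$, and set

$$a_\delta(z)=\chi(z/\delta)\,\big(q+ze-\psi(0,z)\big).$$

The functions $\delta^{-2}a_\delta(\delta\,\cdot)$ are bounded in $C_c^\infty$ as $\delta\to0$. Hence $\|a_\delta\|_{H^1}=O(\delta^{3/2})$ and, in the notation of the Appendix, $|a_\delta|_i=O(\delta^{2-i})$.

Add $w_\lambda[a_\delta]$, with $W(0)=1$ and $\lambda=\delta^{-3/2}$. By Lemma A.1, this correction is $O(\delta^{3/2})$ in $E^1$ and $O(\delta^{1/2})$ in $C^1(\mathbb R^4)$. It is also $O(\delta^{2-j+N/2})$ in $C^j(Y)$ for every $N$, and it vanishes at the origin. For small $\delta$, the new $\psi$ is admissible and

$$\psi(0,z)=q+ze\qquad(|z|\le\delta).\tag{4.1}$$

We now fix coordinates near $q$. By transversality, $V=T_q\Sigma\oplus d\psi(0)\mathbb R^4$. Near $q$, the set $\Sigma$ is a graph $\{q+\tau+d\psi(0)G(\tau)\}$ over $\tau\in T_q\Sigma$. On a small open ball $O$ about $q$, define $F=(F',F_4)$, with values in $\mathbb R^3\times\mathbb R$, by

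$$F\big(q+\tau+d\psi(0)P\big)=P-G(\tau).$$

Then $\Sigma\cap O=F^{-1}(0)$, and whenever both arguments lie in $O$,

$$F'(v+\sigma e)=F'(v),\qquad F_4(v+\sigma e)=F_4(v)+\sigma.\tag{4.2}$$

Decrease $\delta$ in (4.1), without changing $\psi$, so that $\delta<L$ and $q+\sigma e\in O$ for $|\sigma|\le4\delta$.

*Step 2: straightening the rest of the axis.* Choose a smooth increasing function $\beta$ on $[-\delta,L+1]$ with $\beta(z)=z$ for $|z|\le\delta$ and $\beta\le2\delta$. Put

$$c_0(z)=\psi(0,z),\qquad c(z)=q+\beta(z)e.$$

These curves agree for $|z|\le\delta$, and neither meets $\Sigma$ for $0<z\le L$.

Let $\chi_1$ be smooth, zero for $z\le\delta/2$, and positive for $z>\delta/2$. Set $c_1=c+\chi_1v$ with $v\in V$. For $\sigma>0$ and $z>\delta/2$, both $(1-\sigma)c_0+\sigma c_1$ and $(1-\sigma)c+\sigma c_1$ are submersions in $v$. There are only two parameters $(\sigma,z)$, while $\Sigma$ has codimension four. Thus we can fix $v$ so that the segments $[c_0(z),c_1(z)]$ and $[c_1(z),c(z)]$ miss $\Sigma$ for all $0<z\le L$.

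Take $a\in C_c^\infty(\mathbb R;V)$, supported in $z\ge\delta/2$ and equal to $c_1-c_0$ on $[-\delta,L+1]$. Let $w$ be the wave given by Lemma A.2, with a small tolerance $\varepsilon'$. We claim that $\psi+w$ is admissible.

On a small closed ball $B$ about the origin, of radius less than $\delta/2$, the wave $w$ is $C^1$-small, and $w(0)=0$. Stability applies there. On $K^*\setminus\operatorname{int}B$, consider the values

$$\psi(X,z)+\sigma a(z),\qquad0\le\sigma\le1.$$

They miss $\Sigma$ when $X=0$ and when $\sigma=0$. By compactness, there is $\eta>0$ such that they have distance at least $\eta$ from $\Sigma$ whenever $|X|\le\eta$ or $\sigma=0$. If $\varepsilon'<\eta$, Lemma A.2(ii) excludes nodes on this set, which proves the claim.

Repeat the argument with $c-c_1$ in place of $c_1-c_0$. We obtain an admissible $\psi$ with

$$\psi(0,z)=q+\beta(z)e\qquad(-\delta\le z\le L+1).\tag{4.3}$$

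*Step 3: adjusting the derivatives normal to the axis.* Put $A(z)=d_X\psi(0,z)$, a linear map $\mathbb R^3\to V$. By (4.2), $dF'$ is the same linear map $D$ at all points of the curve (4.3), and $De=0$. Since the node is transverse, $DA(0)$ is invertible.

Choose $\chi_2$ with values in $[0,1]$, equal to $0$ for $z\le\delta'/2$ and to $1$ for $z\ge\delta'$. Put

$$\tilde A=A+\chi_2\,\big(A(0)-A\big).$$

If $\delta'>0$ is small, $D\tilde A(z)$ is invertible for all $z\in[0,L]$. Let $a_t,a_x,a_y\in C_c^\infty(\mathbb R;V)$ be supported in $z\ge\delta'/2$ and agree on $[0,L]$ with the three columns of $\tilde A-A$.

Using the three profiles in (A.4), add

$$\lambda^{-1}\sum_{\mu=t,x,y}w^{(\mu)}_\lambda[a_\mu].$$

This correction vanishes on $\ell$. By Lemma A.1, as $\lambda\to\infty$ it tends to zero in $E^1$, in $C^j(Y)$, in $C^0(K)$, and in $C^1$ near the origin. Its $X$-derivative on the axis tends to $\tilde A-A$, uniformly on $[0,L]$. For large $\lambda$, the new $\psi$ is admissible and satisfies (4.3), and $d_X(F'\circ\psi)$ is invertible along $[0,L]$.

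Since $F'\circ\psi$ vanishes on the axis, Taylor's theorem and compactness give $0<\gamma<\min(\delta,1)$ such that, on the tube

$$U=\{|X|\le\gamma,\ -\gamma\le z\le L+\gamma\},$$

we have

$$F'(\psi(X,z))=0\iff X=0.\tag{4.4}$$

Decreasing $\gamma$, we may also assume that $\psi(P)+\sigma e\in O$ for $P\in U$ and $-3\delta-\gamma\le\sigma\le\gamma$.

*Step 4: pushing the node out.* Choose a scalar $\alpha\in C_c^\infty((-\gamma,L+\gamma))$ with $-3\delta\le\alpha\le0$ and $\alpha=-3\delta$ on $[0,L]$. Lemma A.2, applied to $\alpha e$ with a small tolerance, gives a correction $fe$ with $f$ a real scalar solution.

On $K^*\setminus U$ this correction is uniformly small, while $\psi$ stays a fixed distance from $\Sigma$. No node appears there.

On $K\cap U$ we have $-3\delta-\gamma\le f\le\gamma$, so (4.2) gives

$$F(\psi+fe)=\big(F'(\psi),\,F_4(\psi)+f\big).$$

By (4.4), a node must lie on the axis, with $-\gamma\le z\le L$. There the last component equals $\beta(z)+\alpha(z)$. This is negative for $z<0$ and at most $-\delta$ for $0\le z\le L$. Hence $\psi+fe$ has no node in $K^*$. ∎

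### 4.3 Removing all nodes

We now prove the density assertions of Theorem 1. If $\kappa=4$, it suffices to take $s=1$, because $E^1$ embeds continuously and densely in $E^s$ for $s\le1$. If $\kappa\ge5$, let $s$ be arbitrary.

Fix $\psi_0\in\mathcal S$ and $\varepsilon>0$. Let $K_0$ be empty, and let $K_j$ be the double cone of radius $j$ for $j\geq1$. We construct $\psi_j\in\mathcal S$ such that $d_j=\operatorname{dist}(\psi_j(K_j),\Sigma)>0$ for $j\ge1$, and

$$\|\psi_{j+1}-\psi_j\|_s+\|\psi_{j+1}-\psi_j\|_{C^j(K_j)}<2^{-j-1}\min(\varepsilon,d_1,\dots,d_j).\tag{4.5}$$

Given $\psi_j$, apply Lemma 3 on $K_{j+1}$ with a small vector $v$. If $\kappa=4$, follow this with one application of Proposition 4 for each of the finitely many nodes, taking $K'=K_j$. This produces $\psi_{j+1}$.

By (4.5), the sequence converges in $E^s$, and with all derivatives on compact sets, to a smooth solution $\psi$ with $\|\psi-\psi_0\|_s<\varepsilon$. On $K_i$, for $i\ge1$, we have $|\psi-\psi_i|\le2^{-i}d_i<d_i$. Thus $\psi$ is nodeless. Since $\mathcal S$ is dense in $E^s$, the density assertions follow.

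### 4.4 Nodes that cannot be removed

We use the following theorem of Cho, Ham, and Lee [**14**], in the form restated in [**15**, section 2]. *Let $1\le\alpha\le3$, and let $\nu$ be a positive Borel measure on the unit ball of $\mathbb R^4$ that gives mass at most $C_0r^\alpha$ to every ball of radius $r$. Then*

$$\|e^{it\sqrt{-\Delta}}f\|_{L^2(\nu)}\le C(s,\alpha)\,C_0^{1/2}\,\|f\|_{H^s(\mathbb R^3)}\qquad\text{for } s>\frac{5-\alpha}4.\tag{4.6}$$

The Fourier multiplier $T=\Lambda-\sqrt{-\Delta}$ has norm at most $m$ on $H^s$, and

$$e^{it\Lambda}f=\sum_{n\ge0}\frac{(it)^n}{n!}\,e^{it\sqrt{-\Delta}}\,T^nf.$$

Thus (4.6) also holds for $e^{it\Lambda}$ and, by conjugation, for $e^{-it\Lambda}$. It follows that $\|u\|_{L^2(\nu)}\le C\|u\|_s$ for $u\in\mathcal S$.

Now let $\kappa\le4$ and $s>\max(\kappa,2)/4$. Split the four coordinates in any way into $\kappa-1$ coordinates $P'$ and $5-\kappa$ coordinates $P''$. We claim that every smooth $u\in E^s$ satisfies

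$$\int_{|P''|\le1/2}\ \sup_{|P'|\le1/2}|u(P',P'')|^2\,dP''\le C\|u\|_s^2.\tag{4.7}$$

For $u\in\mathcal S$, we linearize the supremum as in [**15**]. Choose a Borel function $P'(P'')$ at which at least half of the supremum is attained. Let $\nu$ be the image of Lebesgue measure under $P''\mapsto(P'(P''),P'')$. It satisfies the growth condition with $\alpha=\min(5-\kappa,3)$ and an absolute constant, which gives (4.7). The general case follows by mollifying and cutting off the Cauchy data, since the resulting solutions converge both in $E^s$ and locally uniformly.

**Proposition 5.** *Let $\kappa\le4$ and $s>\max(\kappa,2)/4$, and let $\psi_0\in\mathcal S$ have a transverse node at the origin. For each neighborhood $\Omega$ of the origin, every smooth solution sufficiently close to $\psi_0$ in $E^s$ has a node in $\Omega$.*

*If $\kappa\le3$, no element of $E^1$ that agrees with $\psi_0$ near the origin is a weak limit of a sequence of nodeless elements of $E^1$.*

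*Proof.* Some $\kappa$ of the coordinate derivatives of $\psi_0$ at the origin span a complement of the tangent space to $\Sigma$. Let $Q$ be a small centered cube in these $\kappa$ coordinates, so that $\psi_0|_Q$ meets $\Sigma$ exactly once, transversally.

The map $\psi_0|_{\partial Q}$ is not null-homotopic in $V\setminus\Sigma$. Indeed, a real algebraic set carries a fundamental homology class modulo two with closed supports [**17**]. A null-homotopy, joined to $\psi_0|_Q$, would be a compact $\kappa$-cycle having intersection number one with this class. That is impossible, since $V$ is contractible.

Put $2\eta=\operatorname{dist}(\psi_0(\partial Q),\Sigma)$. Choose a small four-dimensional cube $B$ of translations such that $|\psi_0(P+h)-\psi_0(P)|<\eta$ for $P\in\partial Q$ and $h\in B$. We may assume that $Q+B$ lies in $\Omega$ and in the ball of radius $1/2$.

If $\psi$ is smooth and has no node in $\Omega$, then

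$$\sup_{\partial Q+h}|\psi-\psi_0|\ge\eta\qquad\text{for every }h\in B.\tag{4.8}$$

Otherwise the linear homotopy from $\psi_0$ to $\psi(\cdot+h)$ on $\partial Q$ would avoid $\Sigma$, and the latter map extends over $Q$ without meeting $\Sigma$.

Square (4.8), bound the supremum by a sum over the $2\kappa$ faces, and integrate over $h$. Apply (4.7) to each face, with $P'$ the coordinates along that face. We obtain

$$\eta^2|B|\le C\|\psi-\psi_0\|_s^2,$$

which proves the first assertion.

For the second, take $3/4<s<1$ and suppose that nodeless solutions $\psi_n$ converge weakly to such an element. Multiply the Cauchy data of $\psi_n-\psi_0$ by a fixed cutoff that equals $1$ near the origin and has sufficiently small support. The resulting solutions $u_n$ tend to zero in $E^s$, by Rellich's theorem. By finite propagation speed, $\psi_0+u_n=\psi_n$ on a fixed neighborhood of the origin. This contradicts the first assertion. ∎

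The value and first derivatives of a solution at one event can be prescribed freely through its Cauchy data. A solution $\psi_0$ as in Proposition 5 therefore exists whenever $\kappa\le4$. This completes the proofs of Theorems 1 and 2.

## 5 Physical examples

For $\mathfrak A=\mathbb C$ or $\mathbb H$, write

$$\rho=|\psi|^2,\qquad J=\operatorname{Im}(d\psi\,\bar\psi).$$

Both are defined for every wave of finite energy. Away from nodes, $k=d\rho/2\rho+u$, where $u=J/\rho$. By a *regular flow* we mean a smooth pair $(\rho,u)$ on $\mathbb R^4$, with $\rho>0$ and $u$ purely imaginary, for which this $k$ solves (3.3). Its wave function can be normalized so that $|\psi|^2=\rho$, and its energy is

$$\int_{\mathbb R^3}\Big(\sum_\mu\big[(\partial_\mu\sqrt\rho)^2+\rho|u_\mu|^2\big]+m^2\rho\Big)\,d\mathbf x=\|\psi\|_1^2.\tag{5.1}$$

Suppose that a sequence of regular flows has bounded energy. A subsequence of the wave functions converges weakly in $E^1$, hence weakly in $H^1_{\rm loc}(\mathbb R^4)$ and strongly in $L^2_{\rm loc}$. The densities and currents then converge, as distributions, to those of the limit. We use this observation in the next two subsections.

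### 5.1 Klein-Gordon equation

For $\mathbb C$, the regular flows are the solutions without vacuum of the Madelung-Takabayasi equations. Let $\psi_0\in\mathcal S$ have a transverse zero at the origin. Then *its density and current are not a distributional limit of those of regular flows of bounded energy.*

Otherwise, some weak limit $\psi$ of nodeless solutions would have the same $\rho$ and $J$ as $\psi_0$. Then $d(\psi/\psi_0)=0$ off the zero set of $\psi_0$. In a small ball about the origin that set is a submanifold of codimension two, so its complement is connected. Thus $\psi$ agrees with $\psi_0$ near the origin up to a constant phase, contrary to Proposition 5.

### 5.2 Relativistic Pauli equation

This is the name used in [**5**] for (3.1) with $V=\mathbb C^2=\mathbb H$. Writing $u=u^1\mathbf i+u^2\mathbf j+u^3\mathbf k$, the system (3.3) becomes

$$du^i=\varepsilon_{ijk}\,u^j\wedge u^k,\qquad\operatorname{div}(\rho u^i)=0,\qquad\sum_i g(u^i,u^i)=m^2+\frac{\Box\sqrt\rho}{\sqrt\rho}.\tag{5.2}$$

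**Corollary 6.** *A pair $(\rho,J)$ is the density and current of a finite-energy quaternionic solution of (3.1) if and only if it is a distributional limit of pairs $(\rho_n,\rho_nu_n)$, where the $(\rho_n,u_n)$ are global smooth solutions of (5.2) with $\rho_n>0$ and bounded energy. The sequence can then be chosen so that the densities, currents, and energy-momentum tensors converge in $L^1(\mathbb R^3)$, uniformly for $t\in\mathbb R$.*

*Proof.* Sufficiency is the observation following (5.1). For necessity, approximate the wave function in $E^1$ by Theorem 2. The quantities in question are quadratic in $(\psi,d\psi)$, so the Cauchy-Schwarz inequality and the conservation of (3.2) give the stated convergence. ∎

This characterizes the quantum states entirely in terms of the real equations, with no condition on circulation or holonomy.

### 5.3 Bi-Dirac equation

For $V=\mathbb C^4$, the outcome depends on the algebra. With $\mathbb H^{\mathbb C}$, as in [**5**], the global smooth solutions of (3.3) miss a non-empty open subset of the energy space. With $\mathbb H\oplus\mathbb H$, they are pairs of solutions of (5.2), and their wave functions are dense. If the two summands are the chiral halves of the spinor, the corresponding singular set is Lorentz invariant.

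Theorem 1 also applies when no algebra is given. For $V=\mathbb R^N$ and $\Sigma=\{0\}$, the spherical decomposition $\mathbb R^+\times S^{N-1}$ is valid throughout spacetime on a dense subset of $E^1$ exactly when $N\ge4$. This includes the color space $\mathbb C^3$.

### 5.4 Dirac equation

The Dirac equation itself was left aside in [**5**]. In chiral form it reads

$$i(\partial_t-\boldsymbol\sigma\cdot\nabla)\phi=m\chi,\qquad i(\partial_t+\boldsymbol\sigma\cdot\nabla)\chi=m\phi.\tag{5.3}$$

As in Feynman and Gell-Mann [**18**], one may regard the first equation as defining $\chi$. The second is then (3.1) for $\phi$, with values in $\mathbb C^2=\mathbb H$. Hence a regular quaternionic flow, together with a constant unit quaternion, determines a Dirac field.

The map $\phi\mapsto(\phi,\chi)|_{t=0}$ is bounded from $E^1(\mathbb C^2)$ to $L^2(\mathbb R^3;\mathbb C^4)$, and its range $H^1\times L^2$ is dense. By Theorem 2, *the Dirac fields that come from global smooth solutions of (5.2) with $\rho>0$ are dense in the Hilbert space of the free Dirac equation.* Since the evolution is unitary, all sixteen bilinear covariants are approximated in $L^1(\mathbb R^3)$, uniformly in time.

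## 6 Discussion

Enlarging the field space from $\mathbb C$ to $\mathbb H$ changes the relation between the wave equation and its real form. Complex vortices cannot be approximated by smooth flows of bounded energy. Quaternionic nodes can be removed from all of spacetime at arbitrarily small cost in energy, so the finite-energy wave theory is the completion of its smooth hydrodynamical sector. Proposition 5 shows that no stronger norm in the Sobolev scale has this property.

Three questions remain open here:

*i*) For $\kappa=2,3$, we have shown that nodes persist when $s>\kappa/4$. We have not shown that they can be removed when $s\le\kappa/4$.

*ii*) Step 4 uses a correction that points in one fixed real direction of the field space. External gauge fields, a restriction to positive frequencies, or the non-relativistic Pauli equation would each require a further argument.

*iii*) The density of an approximating flow may be very small near a removed node. We have no quantitative relation between its minimum and the error in energy.

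## Appendix - Waves concentrated on a spacelike line

As in section 4.2, $X=(t,x,y)$, $\ell=\{X=0\}$, and $\Pi=\{t=x\}$. Throughout, $K$ and $Y$ are compact subsets of $\mathbb R^4$ with $Y\cap\Pi=\emptyset$.

### A.1 A single scale

Let $b(\xi,\eta)$ be a smooth complex function supported in the disc of radius $\theta\le1/4$ about $(1,0)$, and put $r=(\xi^2+\eta^2)^{1/2}$. For $a\in C_c^\infty(\mathbb R;V)$ and $\lambda\ge1$, define

$$w_\lambda[a]=\operatorname{Re}\frac1{2\pi}\iiint e^{i(\lambda\xi x+\lambda\eta y+\zeta z-\omega t)}\,b(\xi,\eta)\,\hat a(\zeta)\,d\xi\,d\eta\,d\zeta,\tag{A.1}$$

where $\omega=(\lambda^2r^2+\zeta^2+m^2)^{1/2}$. This is an element of $\mathcal S$. Its *profile* is

$$W(X)=\operatorname{Re}\iint e^{i(\xi x+\eta y-rt)}\,b(\xi,\eta)\,d\xi\,d\eta.\tag{A.2}$$

The profile is a wave in two space dimensions. It is $O(|t|^{-1/2})$ by the standard dispersive estimate, and it decays rapidly in $(x,y)$ for bounded $t$. Thus $W(X)\to0$ as $|X|\to\infty$.

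We write $|a|_i=\int(1+|\zeta|)^i|\hat a(\zeta)|\,d\zeta$.

**Lemma A.1.** *If $\theta$ is sufficiently small, depending only on $Y$, the following hold with constants independent of $a$ and $\lambda$.*

*(i) On $\ell$ one has $w_\lambda[a]=W(0)a$. Moreover,*

$$\|w_\lambda[a]\|_1\le C\|a\|_{H^1},\qquad\|w_\lambda[a]\|_{C^1(\mathbb R^4)}\le C(\lambda|a|_0+|a|_1).$$

*(ii) For all $j$ and $N$, one has $\|w_\lambda[a]\|_{C^j(Y)}\le C_{j,N}\,\lambda^{-N}|a|_{j+N}$.*

*(iii) There is a function $W_1$, bounded together with its derivatives, such that*

$$w_\lambda[a]=a(z)W(\lambda X)+\frac t\lambda\,(m^2a-a'')(z)\,W_1(\lambda X)+R_\lambda,\qquad\|R_\lambda\|_{C^1(K)}\le\frac C\lambda|a|_5.\tag{A.3}$$

*Proof.* In (i), the identity is Fourier inversion, and the $C^1$ bound follows by differentiating (A.1). Plancherel's theorem gives

$$\|w_\lambda[a]\|_1^2\le C\iiint\lambda^{-2}\omega^2|b|^2|\hat a|^2\,d\xi\,d\eta\,d\zeta\le C\|a\|_{H^1}^2.$$

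For (ii), put $\mu=\zeta^2+m^2$ and split the $\zeta$-integral. Where $\mu\le\theta^2\lambda^2$, the $\xi$-derivative of the phase is

$$\lambda\Big(x-\frac{t\xi}{(r^2+\mu/\lambda^2)^{1/2}}\Big)=\lambda\big(x-t+O(\theta|t|)\big).$$

For small $\theta$, its modulus on $Y$ is at least a fixed positive multiple of $\lambda$. All higher $\xi$-derivatives are $O(\lambda)$. Taking up to $j$ spacetime derivatives multiplies the amplitude by a factor that is $O(\lambda^j)$ together with all its $\xi$-derivatives. Integrating by parts $j+N$ times in $\xi$ bounds this part by $C\lambda^{-N}|a|_0$.

Where $\mu>\theta^2\lambda^2$, both $\lambda$ and $\omega$ are $O(1+|\zeta|)$. The differentiated integrand is then bounded by $C\lambda^{-N}(1+|\zeta|)^{j+N}|b||\hat a|$, which proves (ii).

For (iii), put $\sigma=\omega-\lambda r\geq0$, so that $2\lambda r\sigma+\sigma^2=\mu$. For bounded $t$, the function

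$$e^{-it\sigma}-1+\frac{it\mu}{2\lambda r}$$

and its $t$-derivative are $O(\mu^2\lambda^{-2})$. Substitution in (A.1) gives (A.3), where $W_1$ is the profile of $-ib/2r$. One derivative of the remaining exponential costs at most $C(\lambda+|\zeta|)$, which yields the bound on $R_\lambda$. ∎

If $b=i\tilde b$ with $\tilde b$ real, then $W(0)=0$ and $dW(0)=\iint(r,-\xi,-\eta)\,\tilde b\,d\xi\,d\eta$. The functions $r,\xi,\eta$ are linearly independent on every disc. Hence there are three choices of $b$ whose profiles satisfy

$$W^{(\mu)}(0)=0,\qquad\partial_\nu W^{(\mu)}(0)=\delta^\mu_\nu\qquad(\mu,\nu=t,x,y).\tag{A.4}$$

We denote the corresponding waves by $w_\lambda^{(\mu)}[a]$.

### A.2 Averaging over scales

The next lemma is a version, for solutions of (3.1), of the classical fact that a line in $\mathbb R^3$ has zero capacity.

**Lemma A.2.** *Given $a\in C_c^\infty(\mathbb R;V)$, an integer $j\geq0$, and $\varepsilon>0$, there is $w\in\mathcal S$, with values in the real span of the values of $a$, such that:*

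*(i) $w=a$ on $\ell$, and $\|w\|_1+\|w\|_{C^j(Y)}<\varepsilon$;*

*(ii) at every $(X,z)\in K$, the value of $w$ lies within $\varepsilon$ of the segment $[0,a(z)]$, and $|w|<\varepsilon$ if $|X|\ge\varepsilon$;*

*(iii) $|w|+|dw|<\varepsilon$ at the points of $K$ with $z\notin\operatorname{supp}a$.*

*Proof.* Take $b\ge0$ with integral one, so that $W(0)=1$ and $|W|\le1$. Given $n$, choose $R\ge2$ such that $|W-1|<1/n$ for $|X|\le1/R$ and $|W|<1/n$ for $|X|\ge R$. Put $\lambda_i=\lambda R^{2i}$ and

$$w=\frac1n\sum_{i=1}^nw_{\lambda_i}[a],\qquad h(X)=\frac1n\sum_{i=1}^nW(\lambda_iX).$$

Then $w=a$ on $\ell$. The summands have disjoint spatial frequency supports, so they are orthogonal in $E^1$, and

$$\|w\|_1\le Cn^{-1/2}\|a\|_{H^1}.$$

For each $X$, at most one index satisfies $1/R<\lambda_i|X|<R$. Consequently $-2/n\le h\le1$. Fix $n$ so large that $\|w\|_1<\varepsilon/2$ and $2\sup|a|/n<\varepsilon/2$.

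Now let $\lambda\to\infty$. By (A.3), $w-a(z)h(X)\to0$ uniformly on $K$. Also $h\to0$ uniformly on $|X|\ge\varepsilon$. This gives (ii). Lemma A.1(ii) completes the proof of (i). Finally, the first two terms of (A.3) vanish near every point with $z\notin\operatorname{supp}a$, which gives (iii). ∎
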